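\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.1em,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{theoremA}{Theorem A (Regular normal form)}
\newtheorem*{theoremB}{Theorem B (Finitely generated Koszul models)}
\newtheorem*{theoremC}{Theorem C (Free kernel theorem)}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathcal V}
\newcommand{\cc}{\langle c\rangle}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\nf}{\operatorname{nf}}
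\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rdiv}{\preccurlyeq}

\title[Regular normal forms for affine Artin groups]{Affine Artin Groups:\\
Regular Normal Forms, Finite Koszul Models, and Free Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an irreducible affine Artin group of rank at least three, and let $c$ be a Coxeter element. We construct a prefix-closed regular language of unique normal forms for $A$ over a finite generating set, together with a convergent rewriting procedure controlled by a finite automaton. Hence $A$ is autostackable. The normal form is defined inside the dual braid monoid, where the common cores of Yan and Zhu take the place of greatest simple divisors.

The dual generating set is infinite, but its multiplication is local along the Coxeter axis. For all large multiples $N$ of a fixed integer, making $c^N$ central therefore produces a finitely generated cancellative monoid, and we prove that its algebra is Koszul over every field. The same construction shows that the normal closure of $c^N$ in $A$ is freely generated by conjugates of $c^N$, and that the quotient embeds in a biautomatic group. All proofs are uniform in the affine type.
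\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The affine normal-form problem}
Let $W$ be a Coxeter group with reflection set $T$ and Coxeter element $c$. The interval
\[
  P_W=[1,c]_T
\]
of the absolute order presents the dual braid monoid $M$. For finite $W$ this interval is a finite lattice \cite{Bessis2003}. Each positive element then has a greatest simple divisor, and removing it repeatedly gives a normal form that a finite automaton can recognize. Normal forms of this kind make spherical Artin groups biautomatic \cite{Charney1992,DP1999}.

Two things go wrong in affine type. The interval $P_W$ is usually not a lattice, and it is always infinite. McCammond and Sulway dealt with the first difficulty by embedding the Artin group in a larger Garside group, which solves the word problem \cite{MS2017}. Their normal forms use infinitely many letters, some of which lie outside the Artin group, and McCammond asked for a solution intrinsic to the Artin group \cite{McCammond}.

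Much has been proved since. The $K(\pi,1)$ conjecture holds in affine type \cite{PS2021}, and recent preprints establish it, together with decidability of the word problem, for all finite-rank Artin groups \cite{OpenAI1,OpenAI3}. These results do not provide finite-state normal forms. Such forms are known for particular affine families with a finite Garside model, such as type $\widetilde A$ \cite{CP2003,HH}. We know of no earlier one in type $\widetilde E$.

Our starting point is the work of Yan and Zhu \cite{YZ}. Answering a question of Josuat-Verg\`es and Nadeau \cite{JVN}, they proved that $\kk[M]$ is Koszul in affine type. A key step is that the maximal simple right divisors of a nontrivial element of $M$ have a nontrivial common divisor. We combine this fact with a locality principle along the Coxeter axis, and obtain finite descriptions of the Artin group itself.

\subsection{Main theorem}
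Throughout the paper, $W$ is irreducible affine of rank $n\ge3$ and $A$ is its Artin group. In the omitted rank-two case, $A$ is free. For $1\ne b\in M$, let $\kappa(b)$ be the greatest common right divisor of the maximal elements of $P_W$ that right divide $b$.

\begin{theoremA}
Every $g\in A$ has a unique expression
\[
  g=a_1\cdots a_r\,c^p,\qquad a_i=\kappa(a_1\cdots a_i)\in P_W\setminus\{1,c\},\quad r\ge0,\quad p\in\ZZ .
\]
Spelled in a suitable finite generating set of $A$, these expressions form a prefix-closed regular language. The group $A$ is autostackable with respect to this language.
\end{theoremA}

Autostackability was introduced by Brittenham, Hermiller and Holt \cite{BHH}, and is recalled in Definition~\ref{def:autostackable}. It is equivalent to the existence of a synchronously regular, bounded, convergent prefix-rewriting system.

Theorem~A gives a partial answer to McCammond's question. The normal form is defined in $M$, and all rewriting takes place among words in generators of $A$. The completion is still used in the proof and to label the states of the automaton.

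The theorem falls short of automaticity: we do not prove a fellow-traveller property. As far as we know, it remains open whether all affine Artin groups are automatic.

\subsection{Finite quotients of the interval and Koszulity}
Put $\tau(x)=c^{-1}xc$. For $N\ge1$, let $M_N$ be the quotient of $M$ by the relations $\tau^N(x)=x$. Its enveloping group $A_N$ is obtained from $A$ by making $c^N$ central. Section~\ref{sec:axial} attaches positive integers $h$ and $K$ to $(W,c)$. We call $N$ \emph{admissible} if $h$ divides $N$ and $N>4K$.

\begin{theoremB}
Let $N$ be admissible. Then $M_N$ is finitely generated and embeds in $A_N$, and $A_N$ embeds in a Garside group with finitely many simple elements. For every field $\kk$, the algebra $\kk[M_N]$ is Koszul, of global dimension at most $n$. Every finite subset of $A$ injects into $A_N$ for all sufficiently large admissible $N$.
\end{theoremB}

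Thus the infinitely generated Koszul algebra of \cite{YZ} has a family of finitely generated Koszul quotients, and the corresponding groups converge to $A$.

\subsection{Powers of the Coxeter element}
The kernel obtained by killing $c^N$ can be described completely.

\begin{theoremC}
Let $N$ be admissible, and let $R_N$ be the normal closure of $c^N$ in $A$. Then $R_N$ is a free group with a basis of conjugates of $c^N$. The quotient $A/R_N$ embeds in a biautomatic group.
\end{theoremC}

The model for this statement is the theorem of Cohen and Lyndon on one-relator quotients of free groups \cite{CL1963}. Related freeness theorems are due to Dahmani, Guirardel and Osin \cite{DGO} and, for mapping class groups, to Clay, Mangahas and Margalit \cite{CMM}. The theorem of \cite{DGO} on powers of loxodromic WPD elements does not apply to $c$, since the centralizer of $c^h$ is not virtually cyclic. We use Morse theory instead, with a height function taken from $M_N$.

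Section~\ref{sec:cores} collects the known input and defines cores. Section~\ref{sec:axial} proves the locality principle. Theorem~A is proved in Section~\ref{sec:normal}, Theorem~B in Sections~\ref{sec:finite} and~\ref{sec:koszul}, and Theorem~C in Section~\ref{sec:free}.

\section{Completed intervals and cores}\label{sec:cores}

\subsection{The crystallographic completion}
The group $W$ acts on a Euclidean space $E$ of dimension $n-1$. The element $c$ has reflection length $\ell_T(c)=n$ and translates its axis nontrivially. If $\mu$ is a direction vector of the axis, the fixed space of the linear part of $c$ is $\mathbb R\mu$. An isometry is \emph{elliptic} if it fixes a point.

We identify $A$ with the enveloping group of $M$ \cite[Theorem~C]{MS2017}. Write $NC^B(k)$ for the lattice of centrally symmetric noncrossing partitions of $2k$ points on a circle \cite{Reiner}. A block equal to its own opposite is a \emph{zero block}.

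\begin{theorem}[McCammond--Sulway completion]\label{thm:MS}
The group $A$ is a subgroup of a Garside group $G$ with Garside element $c$, positive monoid $G^+$ and infinite set of simple elements $P$. The following hold.
\begin{enumerate}
\item The monoid $G^+$ has an additive degree, with values in a cyclic subgroup of $\mathbb Q$, which is positive away from $1$ and equals $\ell_T$ on $P_W$.
\item One has $P=P_W\cup P_F$, where $P_F$ is a finite $\tau$-invariant sublattice containing $1$ and $c$, and
\[
  P_F\cong NC^B(k_1)\times\cdots\times NC^B(k_m).
\]
\item An element of $P_F$ lies in $P_W$ exactly when none of its coordinates has a zero block, or all of them do. We call it \emph{lower} in the first case and \emph{upper} in the second. If the ranks of its coordinates sum to $r$, its degree is $r$ or $r-m+2$, respectively.
\item Lower elements are elliptic and upper elements are not. If $u\in P\setminus P_F$, then $u$ and $u^{-1}c$ are both elliptic.
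\item Every divisor of an element of $P\setminus P_F$ lies in $P_W$.
\end{enumerate}
\end{theorem}

These facts are proved in \cite[Sections~4--9]{MS2017}; see also \cite[Theorems~3.2 and~3.5]{YZ} and, for~(d), \cite[Proposition~2.17]{PS2021}. For~(e), note that $P=P_W$ when $m=1$. When $m>1$, the complement of an element of $P\setminus P_F$ involves a vertical reflection, and no reduced factorization of $c$ involves both a vertical reflection and a factored translation.

\begin{convention}[Divisibility]
We write $u\rdiv v$ when $u$ right divides $v$. The symbols $\wedge$ and $\vee$ denote meet and join for this order. Topological properties of a poset are those of its order complex.
\end{convention}

For $b\in G^+$, put $\tail(b)=b\wedge c\in P$. We use the standard Garside identities
\begin{equation}\label{eq:tail}
  \tail(ba)=\tail(\tail(b)\,a),\qquad \tail(sa)=(s\wedge ca^{-1})\,a
  \qquad(s,a\in P).
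\end{equation}
For $d\in P$, put
\[
  D(d)=\{u\in P_W\setminus\{1\}:u\rdiv d\}.
\]

\subsection{Cores}

\begin{theorem}[Yan--Zhu divisor theorem]\label{thm:YZ}
The monoid $M$ embeds in $A$, and $M=G^+\cap A$. Let $1\ne b\in M$ and $d=\tail(b)$.
\begin{enumerate}
\item The nontrivial elements of $P_W$ that right divide $b$ in $M$ are the elements of $D(d)$.
\item If $d\notin P_W$, every element of $D(d)$ is lower.
\item The maximal elements of $D(d)$ have a nontrivial common right divisor.
\end{enumerate}
\end{theorem}

This combines Theorems~3.9, 4.7 and~4.10, Proposition~4.1 and Lemma~4.3 of \cite{YZ}. It follows that
\begin{equation}\label{eq:PA}
  P\cap A=P_W.
\end{equation}
Indeed, for $u\in P\cap A$, both $u$ and $u^{-1}c$ lie in $M$, so $u$ is represented by a prefix of a factorization of $c$ into $n$ reflections. Similarly, left and right divisibility in $G^+$ both restrict to the absolute order on $P_W$.

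\begin{definition}[Core]
A \emph{tail} is an element $d=\tail(b)$ with $1\ne b\in M$. Its \emph{core} $\kappa(d)=\kappa(b)$ is the meet in $P$ of the maximal elements of $D(d)$.
\end{definition}

Tails and cores are equivariant under $\tau$. The next lemma shows that the core belongs to $P_W$, so this definition agrees with the one in the introduction.

\begin{lemma}[Joining with the core]\label{lem:core}
Let $d$ be a tail. Then $\kappa(d)\in D(d)$, and $u\vee\kappa(d)\in D(d)$ for all $u\in D(d)$. In particular, $D(d)$ is contractible.
\end{lemma}

\begin{proof}
If $d\in P_W$, then $\kappa(d)=d$ is the greatest element of $D(d)$. Otherwise all elements of $D(d)$ are lower. Given $u\in D(d)$, choose a maximal $w\in D(d)$ above it. Both $\kappa(d)$ and $u\vee\kappa(d)$ lie in $P_F$ and divide $w$. They are therefore lower, and so belong to $P_W$. They are nontrivial by Theorem~\ref{thm:YZ}(c). The comparisons $u\rdiv u\vee\kappa(d)\succcurlyeq\kappa(d)$ contract $D(d)$.
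\end{proof}

\section{Locality along the Coxeter axis}\label{sec:axial}

Call the elements of $P_F$ \emph{horizontal} and those of $\VV=P\setminus P_F$ \emph{vertical}. Thus $\VV\subseteq P_W$. The following finiteness statement is closely related to the description of the interval by axial vertices in \cite[Section~3]{PS2021}. We give a direct proof.

\begin{lemma}[Vertical orbits]\label{lem:orbits}
The action of $\ZZ$ on $\VV$ generated by $\tau$ is free and has finitely many orbits.
\end{lemma}

\begin{proof}
Let $u\in\VV$ and $v=u^{-1}c$. Choose an origin in $E$ and write
\[
  u(x)=u_0x+\alpha,\qquad v(x)=v_0x+\beta,\qquad c(x)=c_0x+\gamma .
\]
Put $U=\im(1-u_0)$ and $U'=\im(1-v_0)$. Since $u$ and $v$ are elliptic, $\alpha\in U$ and $\beta\in U'$.

Suppose $u_0\mu=\mu$. Then $v_0\mu=\mu$ as well, and both $\alpha$ and $\beta$ are orthogonal to $\mu$. Hence $c$ preserves the function $\langle\,\cdot\,,\mu\rangle$, which is impossible. So $u_0\mu\ne\mu$, that is, $U\not\subseteq\mu^\perp$.

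The sum $U+U'$ contains $\im(1-c_0)=\mu^\perp$, and therefore has dimension $n-1$. Moreover,
\[
  \dim U+\dim U'\le\ell_T(u)+\ell_T(v)=n .
\]
Thus $\dim(U\cap U')\le1$.

There are finitely many possibilities for $u_0$. Fix one; this fixes $v_0$, $U$ and $U'$. The equation $u_0^{-1}\alpha+\beta=u_0^{-1}\gamma$ now confines $\alpha$ to an affine line. The possible values of $\alpha$ also lie in one coset of the translation lattice of $W$. Some positive power of $c$ is a translation by $\lambda\mu$ with $\lambda\ne0$. Conjugation by this power preserves $u_0$ and changes $\alpha$ by the nonzero vector $\pm\lambda(1-u_0)\mu$. Hence every orbit is infinite, and there are finitely many orbits.
\end{proof}

Choose a \emph{position function}
\[
  \pi:\VV\longrightarrow\ZZ,\qquad \pi(\tau u)=\pi(u)+1 .
\]
Its fibres are finite. Choose also $h\ge1$ such that $\tau^h$ fixes the finite set $P_F$ pointwise. By Lemma~\ref{lem:orbits}, $P_F$ is exactly the fixed set of $\tau^h$ in $P$. In particular, both complements of a vertical element are vertical.

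\begin{proposition}[Axial locality]\label{prop:local}
There is $K\ge1$ with the following property. If $x,y\in\VV$, and either $x$ divides $y$ on one side or $xy\in P$, then
\[
  |\pi(x)-\pi(y)|\le K .
\]
\end{proposition}

\begin{proof}
The reflection length of an elliptic element $y$ is the codimension of its fixed set, and every reflection in a reduced factorization of $y$ fixes that set pointwise. The divisors of $y$ in $P_W$ therefore lie in a finite subgroup of $W$. By Lemma~\ref{lem:orbits}, there are finitely many $\tau$-orbits of vertical pairs in which one element divides the other. This bounds $|\pi(x)-\pi(y)|$ for such pairs.

The function $x\mapsto\pi(x^{-1}c)-\pi(x)$ on $\VV$ is $\tau$-invariant, hence bounded. If $xy\in P$, then $y$ left divides $x^{-1}c$, and the first case applies.
\end{proof}

For $s\in P$, let $\lfloor s\rfloor$ be the join of the horizontal right divisors of $s$. It is horizontal, and $\lfloor\tau^hs\rfloor=\lfloor s\rfloor$.

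\begin{lemma}[Distant vertical elements]\label{lem:far}
Let $s,z\in\VV$ with $|\pi(s)-\pi(z)|>2K$. Then every common left or right divisor of $s$ and $z$ is horizontal, and $s\wedge z=\lfloor s\rfloor\wedge z$.
\end{lemma}

\begin{proof}
A vertical common divisor would have position within $K$ of both $\pi(s)$ and $\pi(z)$. So $s\wedge z$ is horizontal and divides $\lfloor s\rfloor$, which gives the formula.
\end{proof}

\section{The core normal form and its rewriting system}\label{sec:normal}

\subsection{The coset complex}
Let $\Omega=\{b\in M:\tail(b)\ne c\}$. This set is closed under taking left divisors in $M$. For $g\in A$, there is a largest $p$ with $gc^{-p}\in G^+$, and Theorem~\ref{thm:YZ} gives a unique decomposition
\[
  g=bc^p,\qquad b\in\Omega .
\]

We use the analogue of Bestvina's normal-form complex \cite{Bestvina,CMW}. Let $Y$ have vertex set $A/\cc$ and simplices
\[
  \{g\cc,\ gu_1^{-1}\cc,\ \ldots,\ gu_q^{-1}\cc\},
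  \qquad 1\prec u_1\prec\cdots\prec u_q\prec c\ \text{ in }P_W .
\]
Seen from $gu_1^{-1}$, the same simplex is given by the chain $u_2u_1^{-1}\prec\cdots\prec u_qu_1^{-1}\prec cu_1^{-1}$. Comparing degrees shows that distinct $u\in P_W\setminus\{c\}$ give distinct cosets $gu^{-1}\cc$. Hence the link of $g\cc$ is the order complex of $P_W\setminus\{1,c\}$. The stabilizer generator $gcg^{-1}$ acts on it by $\tau^{-1}$.

For $b\in\Omega$, put $\hgt(b\cc)=\deg b$.

\begin{lemma}[Descending links]\label{lem:Y}
Adjacent vertices of $Y$ have different heights. For $1\ne b\in\Omega$, the part of the link of $b\cc$ spanned by vertices of smaller height is $D(\tail b)$. The complex $Y$ is contractible.
\end{lemma}

\begin{proof}
Let $b\in\Omega$ and $u\in P_W\setminus\{1,c\}$. If $u\rdiv b$, then $bu^{-1}\in\Omega$ has smaller degree than $b$. Otherwise $bu^{-1}c\in\Omega$ has larger degree. This proves the first two statements.

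The only vertex of height zero is $\cc$. Adding the other vertices in order of height attaches cones along subcomplexes that are contractible by Lemma~\ref{lem:core}.
\end{proof}

\subsection{Spelling in a finite alphabet}
Removing cores successively from the right writes $b\in\Omega$ uniquely as
\[
  b=a_1\cdots a_r,\qquad a_i=\kappa(a_1\cdots a_i).
\]
Since $\kappa(b')=c$ exactly when $\tail(b')=c$, this proves the first assertion of Theorem~A.

Define finite sets
\[
  X_0=\bigl((P_W\cap P_F)\setminus\{1,c\}\bigr)\cup\pi^{-1}(0),
  \qquad X=X_0\cup X_0^{-1}\cup\{c,c^{-1}\}.
\]
Put $p_0=0$. Let $p_i=p_{i-1}$ if $a_i$ is horizontal, and $p_i=-\pi(a_i)$ if $a_i$ is vertical. Then $x_i=\tau^{p_i}(a_i)$ belongs to $X_0$.

\begin{definition}[Core normal form]
The normal form of $g=a_1\cdots a_rc^p$ is the word
\[
  \nf(g)=c^{p_1-p_0}\,x_1\,c^{p_2-p_1}\,x_2\cdots c^{p_r-p_{r-1}}\,x_r\,c^{p-p_r}
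\]
over $X$, with each power of $c$ written as a reduced word. The \emph{state} of $g$ is
\[
  s(g)=\tau^p\bigl(\tail(a_1\cdots a_r)\bigr)\in P .
\]
\end{definition}

The identities $c^{p_i}x_i=a_ic^{p_i}$ show that $\nf(g)$ represents $g$. A prefix of $\nf(g)$ containing exactly $i$ of the letters $x_j$ is the normal form of an element $a_1\cdots a_ic^q$. Hence the language $\mathcal N=\nf(A)$ is prefix-closed.

\begin{lemma}[Transition rules]\label{lem:transition}
Let $g\in A$ and $s=s(g)$.
\begin{enumerate}
\item For $\epsilon=\pm1$, the word $\nf(g)c^\epsilon$ is in $\mathcal N$ exactly when $\nf(g)$ does not end in $c^{-\epsilon}$. The new state is $\tau^\epsilon(s)$.
\item Let $x\in X_0$ and $t=\tail(sx)$. The word $\nf(g)x$ is in $\mathcal N$ exactly when $\kappa(t)=x$ and, if $x$ is horizontal, $\nf(g)$ does not end in $c^{\pm1}$. The new state is $t$.
\item If $\nf(g)$ does not end in $c^{\pm1}$, then $s$ is horizontal or $\pi(s)=0$.
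\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from the definition. For~(b), write $g=bc^p$ with $b\in\Omega$, and put $a=\tau^{-p}(x)$. Then $gx=bac^p$, and \eqref{eq:tail} gives $\tau^p(\tail(ba))=t$. Thus $\kappa(t)=x$ says that $a$ is the core of $ba$, which also forces $ba\in\Omega$. The remaining condition says that $p$ is the exponent $p_{r+1}$ prescribed for $a$.

For~(c), suppose $s$ is vertical. Then $s\in P_W$, so $s=\kappa(s)$. By~(b), $s$ is the last letter of $\nf(g)$, and hence $\pi(s)=0$.
\end{proof}

\begin{proposition}[Finite memory]\label{prop:automaton}
A finite deterministic automaton recognizes $\mathcal N$. After reading $\nf(g)$, it determines the last letter, if any, and the following data:
\begin{enumerate}
\item the state $s(g)$, whenever this is horizontal or $|\pi(s(g))|\le4K$;
\item the element $\tail(s(g)z)$, for every $z\in\VV$ with $|\pi(z)|\le K$.
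\end{enumerate}
\end{proposition}

\begin{proof}
The automaton stores the last letter. It stores $s=s(g)$ in case~(a), and otherwise only the $\tau^h$-orbit of $s$. By Lemma~\ref{lem:orbits}, there are finitely many possibilities.

Let $z$ be as in~(b). Then $cz^{-1}$ is vertical and $|\pi(cz^{-1})|\le2K$. If $s$ is vertical with $|\pi(s)|>4K$, then Lemma~\ref{lem:far} and \eqref{eq:tail} give
\[
  \tail(sz)=(\lfloor s\rfloor\wedge cz^{-1})\,z .
\]
The right side depends only on the $\tau^h$-orbit of $s$. So the stored data determine~(b).

It remains to update the data by Lemma~\ref{lem:transition}. A vertical letter of $X_0$ is handled by~(b). A horizontal letter is rejected after $c^{\pm1}$; in all other cases $s$ is stored exactly, by Lemma~\ref{lem:transition}(c). Letters of $X_0^{-1}$ are always rejected. During a run of letters $c^\epsilon$, a horizontal state stays horizontal. A vertical state starts at position zero and moves monotonically away from it. Thus a forgotten position never needs to be recovered.
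\end{proof}

\subsection{Rewriting}
The language $\mathcal N$ determines a spanning tree of the Cayley graph of $(A,X)$. The directed edge $(g,y)$ from $g$ to $gy$ is a \emph{tree edge} if $\nf(g)y\in\mathcal N$ or $\nf(g)$ ends in $y^{-1}$. All edges labelled $c^{\pm1}$ are tree edges.

\begin{definition}[Autostackability \cite{BHH}]\label{def:autostackable}
A \emph{flow function} assigns to each directed edge $e$ a path $\Phi(e)$ with the same endpoints, subject to two conditions. First, $\Phi(e)=e$ for every tree edge. Second, there is no infinite sequence $e_1,e_2,\ldots$ of non-tree edges with $e_{i+1}$ on $\Phi(e_i)$ for all $i$.

The group is \emph{autostackable} if it has a flow function whose paths have bounded length, such that for each letter $y$ and word $w$ the language
\[
  \{\nf(g):\Phi(g,y)\text{ has label }w\}
\]
is regular.
\end{definition}

\begin{proof}[Proof of Theorem~A]
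Only autostackability remains. We spell a horizontal element of $P_W\setminus\{1,c\}$ as one letter. We spell a vertical element $q$ as
\[
  c^k\,\tau^k(q)\,c^{-k},\qquad k=-\pi(q).
\]

Let $e=(g,y)$ be a non-tree edge, so that $y=x^{\pm1}$ with $x\in X_0$. It projects to an edge of $Y$. The higher endpoint of this edge is $b\cc$ with $b\in\Omega$, and the lower one is $ba^{-1}\cc$ with $a\in D(\tail b)$. Put $\delta=0$ if $a=\kappa(b)$, and $\delta=1$ otherwise. Define
\[
  \rho(e)=\bigl(\deg b,\ \delta,\ |\nf(g)|\bigr)\in\mathbb N^3,
\]
with the lexicographic order. We construct $\Phi(e)$ so that each of its non-tree edges has smaller $\rho$.

\smallskip
\emph{Case 1: $x$ is horizontal and $\nf(g)$ ends in $c^\epsilon$.}
Give $\Phi(e)$ the label $c^{-\epsilon}\,\tau^{-\epsilon}(y)\,c^\epsilon$. Its middle edge has the same projection to $Y$ as $e$, and starts at an element with a shorter normal form.

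\smallskip
\emph{Case 2: $x$ is vertical, or $\nf(g)$ does not end in $c^{\pm1}$.}
Write $y=z$ with $z=x$, or $y=zc^{-1}$ with $z=x^{-1}c$. Put $s=s(g)$ and $t=\tail(sz)$. Define
\[
  (d,u)=
  \begin{cases}
    (t,\ z),& t\ne c,\\
    (s,\ cz^{-1}),& t=c.
  \end{cases}
\]
In the first alternative, $e$ goes up in height and $z=u$. In the second, $cz^{-1}\rdiv s$ by \eqref{eq:tail}, so $e$ goes down and $z=u^{-1}c$. In both, $(d,u)$ is a $\tau$-translate of $(\tail b,a)$.

The pair $(d,u)$ ranges over a finite set and is determined by $y$ and the automaton. For horizontal $x$, this follows from Lemma~\ref{lem:transition}(c). For vertical $x$, the element $z$ is vertical with $|\pi(z)|\le K$, so the automaton determines $t$. If $t=c$, then $s$ has the vertical divisor $cz^{-1}$. Hence $s$ is horizontal or $|\pi(s)|\le3K$, and the automaton stores $s$.

Put $k=\kappa(d)$ and $v=u\vee k$. By Lemma~\ref{lem:core} and \eqref{eq:PA}, the elements $vu^{-1}$, $vk^{-1}$ and $k$ belong to $P_W\setminus\{c\}$. Substitute
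\begin{equation}\label{eq:detour}
  u=(vu^{-1})^{-1}\,(vk^{-1})\,k
\end{equation}
into the expression for $y$, omit trivial factors, and spell the remaining ones as above. The resulting word is the label of $\Phi(e)$.

The first two factors of \eqref{eq:detour} project to edges of $Y$ whose endpoints have height less than $\deg b$. The last projects to the edge joining $b\kappa(b)^{-1}\cc$ and $b\cc$. If $\delta=1$, all the corresponding Cayley edges have smaller $\rho$ than $e$.

If $\delta=0$, only the factor $k$ remains. We claim that it is traversed along a tree edge. For vertical $k$, its spelling uses a letter of position zero, and Lemma~\ref{lem:transition}(b) applies. For horizontal $k$, the word $\nf(g)$ does not end in $c^{\pm1}$. If $e$ goes up, then $\nf(g)k\in\mathcal N$. If $e$ goes down, then $\nf(g)$ ends in $k$. This proves the claim.

\smallskip
Since $\mathbb N^3$ is well ordered, $\Phi$ is a flow function. Its labels, and the choice between tree edges, Case~1 and Case~2, depend only on $y$ and the automaton of Proposition~\ref{prop:automaton}. The paths therefore have bounded length, and the required languages are regular.
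\end{proof}

\section{Finite quotients and monoid embedding}\label{sec:finite}

Fix an admissible $N$ and put $\sigma=\tau^N$. This automorphism fixes the horizontal elements and shifts vertical positions by $N$. Let
\[
  \overline P=P/\langle\sigma\rangle,\qquad \overline P_W=P_W/\langle\sigma\rangle .
\]
Both sets are finite. Set $\bar x\,\bar y=\overline{xy}$ whenever representatives can be chosen with $xy\in P$.

We use the germ criterion for Garside monoids \cite[Section~3]{BessisCat}, \cite[Chapter~VI]{Foundations}. Consider a finite set with a unital partial product that is associative and cancellative, and has an additive degree positive away from the unit. Associativity means that $(xy)z$ is defined exactly when $x(yz)$ is, and that they are then equal. Suppose both divisibility orders are lattices with the same greatest element. Then the partial product presents a Garside monoid, whose simple elements form the given set.

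\begin{proposition}[Finite completed lattice]\label{prop:germ}
The partial product on $\overline P$ is well defined and presents a Garside monoid $\overline G^+$ with set of simple elements $\overline P$. For $x,y\in P$, there is $j\in\ZZ$ such that
\begin{equation}\label{eq:meet}
  \bar x\wedge\bar y=\overline{x\wedge\sigma^jy}.
\end{equation}
For fixed $x,y$ and sufficiently large $N$, one may take $j=0$.
\end{proposition}

\begin{proof}
Suppose $xy$ and $x\sigma^i(y)$ lie in $P$, with $\sigma^iy\ne y$. Then $y$ is vertical. Since $N>2K$, Proposition~\ref{prop:local} forces $x$ to be horizontal. Thus $x\sigma^i(y)=\sigma^i(xy)$, and the product is well defined.

If one bracketing of a triple product is defined in $\overline P$, representatives can be chosen for which it is defined in $P$. Associativity follows.

For left cancellation, suppose $xy=z$ and $xy'=\sigma^iz$ in $P$. If $\sigma^iz=z$, then $y'=y$. Otherwise $z$ is vertical, $x$ is horizontal as above, and $y'=\sigma^iy$. Right cancellation is symmetric. The degree descends to $\overline P$, and $\bar c$ is greatest in both orders.

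A class divides $\bar x$ exactly when one of its representatives divides $x$. The common right divisors of $\bar x$ and $\bar y$ are therefore the classes of right divisors of the elements
\[
  x\wedge\sigma^iy,\qquad i\in\ZZ .
\]
If $x$ or $y$ is horizontal, these elements all have the same class. Suppose both are vertical. Since $N>4K$, at most one index $j$ satisfies $|\pi(x)-\pi(\sigma^jy)|\le2K$; take $j=0$ if none does. For $i\ne j$, the element $x\wedge\sigma^iy$ is horizontal by Lemma~\ref{lem:far}. It is fixed by $\sigma$, so it divides $x\wedge\sigma^jy$.

This proves \eqref{eq:meet} and the assertion about large $N$. The same argument gives meets for left divisibility. A finite meet-semilattice with a greatest element is a lattice, so the germ criterion applies.
\end{proof}

Let $\overline G$ be the corresponding Garside group, and write $c$ for $\bar c$. By \eqref{eq:PA}, the subset $\overline P_W$ is closed under the partial product. It presents $M_N$. Let $M'$ be the image of $M_N$ in $\overline G^+$.

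\begin{lemma}[Lifting tails]\label{lem:lift}
Every $\beta\in M'$ has a preimage $b\in M$ such that $\tail(\beta)=\bar d$, where $d=\tail(b)$. If $1\ne\bar u\in\overline P_W$ right divides $\beta$ in $\overline G^+$, then $\bar u$ has a representative in $D(d)$, and $\beta\bar u^{-1}\in M'$.
\end{lemma}

\begin{proof}
We induct on degree; the identity lifts to the identity. Write $\beta=\beta'\bar a$ with $\beta'\in M'$ and $1\ne\bar a\in\overline P_W$. Choose $b'$ for $\beta'$, and put $s=\tail(b')$. By \eqref{eq:meet}, the representative $a$ can be chosen so that $s\wedge ca^{-1}$ maps to $\bar s\wedge c\bar a^{-1}$. The identities \eqref{eq:tail}, applied in both Garside monoids, show that $b=b'a$ has the required tail.

If $\bar u\rdiv\beta$, then $\bar u\rdiv\bar d$, so some representative $u$ lies in $D(d)$. By Theorem~\ref{thm:YZ}(a), $bu^{-1}\in M$, and its image is $\beta\bar u^{-1}$.
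\end{proof}

\begin{theorem}[Embedding of the finite models]\label{thm:embedding}
The maps $M_N\to A_N\to\overline G$ are injective. A given nonidentity element of $A$ has nontrivial image in $A_N$ for all large admissible $N$.
\end{theorem}

\begin{proof}
We first show that $M_N\to\overline G^+$ is injective, adapting \cite[Criterion~4.9]{YZ}. Induct on degree. Let $1\ne\beta\in M'$, take $d$ as in Lemma~\ref{lem:lift}, and put $k=\kappa(d)$.

Any preimage of $\beta$ in $M_N$ has the form $w\bar u$ with $u\in D(d)$. Put $v=u\vee k\in D(d)$, and write $v=xu=yk$ with $x,y\in P_W$. By Lemma~\ref{lem:lift}, $\beta\bar v^{-1}$ has a preimage $w_0\in M_N$. The elements $w$ and $w_0\bar x$ have the same image and smaller degree than $\beta$, so they are equal. Hence
\[
  w\bar u=w_0\bar v=(w_0\bar y)\bar k .
\]
By induction, $w_0\bar y$ is the only preimage of $\beta\bar k^{-1}$. Thus $\beta$ has only one preimage.

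Every element of $A_N$ has the form $\beta c^{-p}$ with $\beta\in M_N$ and $p\ge0$. If it is trivial in $\overline G$, then $\beta=c^p$ in $M_N$. So $A_N\to\overline G$ is injective.

Finally, let $1\ne g=bc^p\in A$ with $b\in\Omega$. If $b=1$, the image of $g$ has nonzero degree. Otherwise let $b=s_1\cdots s_r$ be the right greedy normal form in $G^+$, so that $s_i\ne1,c$ and $s_i\wedge cs_{i+1}^{-1}=1$. For large $N$, Proposition~\ref{prop:germ} shows that these meets remain trivial in $\overline P$. The image of $g$ is then not a power of $c$.
\end{proof}

\section{Koszulity of the finite models}\label{sec:koszul}

All homology in this section has coefficients in $\kk$. For $1\ne w\in P_W$, let $I_w$ be the open interval between $1$ and $w$ in $P_W$. Paolini and Salvetti proved that $P_W$ is EL-shellable \cite[Section~4]{PS2021}, so
\begin{equation}\label{eq:CM}
  \widetilde H_j(I_w)=0\qquad(j<\deg w-2).
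\end{equation}
This also follows from the Koszulity theorem of \cite{YZ}. We must show that it survives the quotient by $\sigma$.

\subsection{The fixed subposet}
For an upper element $u$, let $\Lambda_u$ be the poset of its nontrivial lower divisors.

\begin{lemma}[Lower divisors]\label{lem:lower}
The poset $\Lambda_u$ is contractible or homotopy equivalent to $S^{\deg u-3}$, where $S^{-1}=\varnothing$.
\end{lemma}

\begin{proof}
Let the zero block of the $i$th coordinate of $u$ have $2l_i$ elements. The interval below $u$ in $P_F$ is the product of the lattices $NC^B(l_i)$ and of one type $A$ noncrossing partition lattice for each opposite pair of other blocks. If a type $A$ factor is nontrivial, joining with its greatest element contracts $\Lambda_u$. Assume there is no such factor. Then $\deg u=\sum_i(l_i-1)+2$.

Let $\Lambda(l)$ consist of the nontrivial elements of $NC^B(l)$ without a zero block. Draw blocks as convex hulls, and consider the $l$ diameters ending at midpoints of gaps between consecutive marked points.

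A partition has no zero block exactly when its blocks miss one of these diameters. Indeed, a zero block contains the centre. If there is none, the complementary region containing the centre is convex and centrally symmetric, and so contains one of the diameters.

For a nonempty set $J$ of diameters, the partitions missing all of them have a greatest element. It is nontrivial unless $|J|=l$. The nerve theorem gives $\Lambda(l)\simeq S^{l-2}$.

A product of posets with least elements, with its least element removed, is homotopy equivalent to the join of the factors with their least elements removed \cite[Proposition~1.9]{Quillen}. Hence $\Lambda_u$ is a homotopy sphere of dimension $\sum_i(l_i-1)-1=\deg u-3$.
\end{proof}

\begin{lemma}[Horizontal part of an upper interval]\label{lem:fixed}
Let $w$ be upper of degree $r$, and put $F=I_w\cap P_F$. Then $\widetilde H_j(F)=0$ for $j<r-3$.
\end{lemma}

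\begin{proof}
The assertion holds for $\Lambda_w$ by Lemma~\ref{lem:lower}. Obtain $F$ from $\Lambda_w$ by adding the upper elements $u\prec w$ in order of decreasing degree.

Divisors of elliptic elements are elliptic, so every element of $P_W$ above $u$ is upper. The link along which $u$ is attached is therefore the join of $\Lambda_u$ and the open interval between $u$ and $w$. The latter is isomorphic to $I_{wu^{-1}}$. By Lemma~\ref{lem:lower} and \eqref{eq:CM}, this join has no reduced homology below degree
\[
  (\deg u-3)+(r-\deg u-2)+1=r-4 .
\]
Attaching a cone along it creates no homology below degree $r-3$.
\end{proof}

\subsection{Intervals in the quotient}
Let $\overline I_w$ be the open interval between $1$ and $\bar w$ in $\overline P_W$.

\begin{proposition}[Homology of quotient intervals]\label{prop:quotient}
For $1\ne w\in P_W$, the reduced homology of $\overline I_w$ is concentrated in degree $\deg w-2$.
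\end{proposition}

\begin{proof}
Put $r=\deg w$. There is no homology above the dimension $r-2$.

If $w$ is vertical, at most one representative of each class divides it, by Proposition~\ref{prop:local}. If $w$ is lower, its divisors in $P_W$ form a finite $\sigma$-invariant set, so they are all horizontal. In both cases $\overline I_w\cong I_w$, and \eqref{eq:CM} applies.

Suppose $w$ is upper, and let $F$ be as in Lemma~\ref{lem:fixed}. Every chain in $\overline I_w$ lifts to $I_w$. The vertical members of a lifted chain have positions within $K$ of one another, so the lift is unique up to a power of $\sigma$. Moreover, $\langle\sigma\rangle$ acts freely on the chains not contained in $F$. We obtain an exact sequence
\[
  0\longrightarrow C_*(I_w,F)\xrightarrow{\,1-\sigma\,}C_*(I_w,F)
  \longrightarrow C_*(\overline I_w,F)\longrightarrow0 .
\]
By \eqref{eq:CM} and Lemma~\ref{lem:fixed}, $H_j(I_w,F)=0$ for $j<r-2$. Hence $H_j(\overline I_w,F)=0$ in the same range. For such $j$, the map $\widetilde H_j(F)\to\widetilde H_j(\overline I_w)$ is onto. It factors through $\widetilde H_j(I_w)=0$, so its target vanishes.
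\end{proof}

\begin{proof}[Proof of Theorem~B]
The monoid $M_N$ is generated by the finitely many classes of reflections in $\overline P_W$. The assertions about embeddings follow from Theorem~\ref{thm:embedding}.

Since $M_N$ is cancellative, the normalized bar complex gives the usual decomposition \cite{LS1985}
\begin{equation}\label{eq:tor}
  \Tor_q^{\kk[M_N]}(\kk,\kk)\cong\bigoplus_{1\ne\beta\in M_N}\widetilde H_{q-2}\bigl((1,\beta)\bigr)\qquad(q\ge1).
\end{equation}
Here $(1,\beta)$ is the poset of proper nontrivial right divisors of $\beta$, and the summand indexed by $\beta$ has internal degree $\deg\beta$. Explicitly, factorizations of $\beta$ into $q$ nontrivial factors correspond to chains with $q-1$ elements in $(1,\beta)$.

For $1\ne\gamma\in M_N$, let $\overline D(\gamma)$ be the poset of its nontrivial right divisors in $\overline P_W$. By Lemma~\ref{lem:lift}, it is the image of $D(d)$ for a tail $d$. If $d\in P_W$, it has a greatest element. Otherwise $D(d)$ consists of horizontal elements and maps isomorphically onto it. In both cases $\overline D(\gamma)$ is contractible, by Lemma~\ref{lem:core}.

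Suppose $\beta\notin\overline P_W$. The inclusion $\overline D(\beta)\subseteq(1,\beta)$ has lower fibre $\overline D(\gamma)$ over $\gamma$. Quillen's fibre lemma \cite[Proposition~1.6]{Quillen} shows that $(1,\beta)$ is contractible, so $\beta$ contributes nothing to \eqref{eq:tor}.

Suppose $\beta=\bar w\in\overline P_W$. Its divisors in $M_N$ are simple products of elements of $\overline P_W$, so they lie in $\overline P_W$. Hence $(1,\beta)=\overline I_w$. By Proposition~\ref{prop:quotient}, it contributes only when $q=\deg w\le n$.

Thus $\Tor_q$ is concentrated in internal degree $q$ and vanishes for $q>n$.
\end{proof}

\section{The free kernel}\label{sec:free}

We return to the complex $Y$, with a new height function. By Lemma~\ref{lem:lift} and Theorem~\ref{thm:embedding}, every vertex has a unique representative $g\in A$ whose image $\beta\in A_N$ lies in $M_N$ and is not divisible by $c$. Put
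\[
  \hgt_N(g\cc)=\deg\beta .
\]
The subgroup $R_N$ is the preimage of the central subgroup $\langle c^N\rangle$ of $A_N$. It therefore preserves $\hgt_N$ and acts transitively on the vertices of height zero. Since $c$ has infinite order in $A_N$, the stabilizer of $g\cc$ in $R_N$ is
\[
  Z_g=\langle gc^Ng^{-1}\rangle .
\]

\begin{lemma}[Descending-link dichotomy]\label{lem:dichotomy}
Adjacent vertices have different values of $\hgt_N$. The descending link of a vertex $g\cc$ of positive height is either contractible, or a disjoint union of contractible complexes permuted freely and transitively by $Z_g$.
\end{lemma}

\begin{proof}
Choose $g$ and $\beta$ as above. As in Lemma~\ref{lem:Y}, the neighbour $gu^{-1}\cc$ is lower if $\bar u\rdiv\beta$, and higher otherwise. By Lemma~\ref{lem:lift}, there is a tail $d\ne c$ for which the descending link is
\[
  L=\bigcup_{i\in\ZZ}D(\sigma^id).
\]
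The generator of $Z_g$ acts on $L$ by $\sigma^{-1}$.

If $d$ is horizontal, then $L=D(d)$ is contractible by Lemma~\ref{lem:core}. Suppose $d$ is vertical. Each $D(\sigma^id)$ is an order ideal of $L$ with a greatest element. By Lemma~\ref{lem:far}, any two distinct members of this family intersect in $D(\lfloor d\rfloor)$.

By Theorem~\ref{thm:MS}(e), $\lfloor d\rfloor\in P_W$. If $\lfloor d\rfloor\ne1$, then $L$ is a union of cones along one common cone, and is contractible. If $\lfloor d\rfloor=1$, the cones are disjoint, and the second alternative holds.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Write $R=R_N$. Let $Y_j$ be the subcomplex spanned by the vertices with $\hgt_N\le j$, and form the Borel construction
\[
  B_j=ER\times_RY_j .
\]
Since $Y$ is contractible, $\bigcup_jB_j$ is a classifying space for $R$. The space $B_0$ is homotopy equivalent to a circle, whose fundamental group is generated by $c^N$.

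Choose one vertex $g\cc$ in each $R$-orbit of height $j>0$, and let $L_g$ be its descending link. Vertices of equal height are not adjacent. Hence $B_j$ is, up to homotopy, the double mapping cylinder of
\[
  B_{j-1}\longleftarrow\coprod_g\bigl(EZ_g\times_{Z_g}L_g\bigr)\longrightarrow\coprod_gBZ_g .
\]

In the first case of Lemma~\ref{lem:dichotomy}, the map $EZ_g\times_{Z_g}L_g\to BZ_g$ is a homotopy equivalence, and the attachment does not change the homotopy type. In the second case, $EZ_g\times_{Z_g}L_g$ is contractible. The attachment then wedges on the circle $BZ_g$, whose generator represents an $R$-conjugate of $gc^Ng^{-1}$.

Thus $\pi_1(B_j)$ is obtained from $\pi_1(B_{j-1})$ by freely adjoining generators, each representing a conjugate of $c^N$ in $A$. Taking the union over $j$ gives a free basis of $R$ of the required form.

Finally, $A/R=A_N/\langle c^N\rangle$ embeds in $\overline G/\langle c^N\rangle$ by Theorem~\ref{thm:embedding}. The Garside group $\overline G$ has finitely many simple elements, so it is biautomatic \cite{DP1999}. The element $c^N$ is central in it, and central quotients of biautomatic groups are biautomatic \cite{Mosher}.
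\end{proof}

\end{document}
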